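# A short proof of the Badiale–Guida–Rolando nonexistence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badiale, Guida and Rolando proved that $-\Delta u+A|x|^{-\alpha}u=u^{p-1}$ has no positive radial solution of finite energy when $0<\alpha<2$ and $\frac{2N}{N-\alpha}<p\le 2\frac{2N-2+\alpha}{2N-2-\alpha}$. Most of their proof is an asymptotic analysis at the origin by means of Bessel functions. We give a one-page proof that uses only calculus and needs no asymptotic estimate. It also applies to sign-changing solutions.

## 1. Introduction

Let $N\ge3$, $A>0$, $\alpha>0$ and $p>2$. We consider classical solutions of

$$
-\Delta u+\frac{A}{|x|^{\alpha}}\,u=|u|^{p-2}u\qquad\text{in }\mathbb R^N\setminus\{0\}. \tag{1}
$$

Put

$$
2^*=\frac{2N}{N-2},\qquad 2_\alpha=\frac{2N}{N-\alpha}\quad(\alpha<N),\qquad 2_\alpha^*=2\,\frac{2N-2+\alpha}{2N-2-\alpha}\quad(\alpha<2N-2).
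$$

As in [1], the energy space is

$$
X=D^{1,2}(\mathbb R^N)\cap L^2(\mathbb R^N,|x|^{-\alpha}dx)\cap L^p(\mathbb R^N),
\qquad D^{1,2}=\{u\in L^{2^*}:\nabla u\in L^2\}.
$$

**Theorem 1.** *Let $0<\alpha<2$ and $2<p\le 2_\alpha^*$. Then every radial solution $u\in X$ of (1) is identically zero.*

### Known results

The main theorem of Badiale, Guida and Rolando [1] is Theorem 1 for positive solutions and $2_\alpha<p\le2_\alpha^*$. Positive solutions with $p\le 2_\alpha$ had been excluded in [2] by a Pohozaev identity, following earlier work of Terracini [10] and of Conti, Crotti and Pardo [4] on other ranges. The exponent $2_\alpha^*$ is sharp, since Su, Wang and Willem [8] found positive radial solutions for $2_\alpha^*<p<2^*$. Catrina [3] later settled the remaining radial cases, which have $\alpha>2$, using an energy balance identity. See [6] for this history.

The only earlier proof of the main theorem of [1] that I know is the original one. It has three stages:

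1. The solution is shown to be a fixed point of an integral operator built from modified Bessel functions.
2. The radial lemma for $D^{1,2}$ is inserted into this representation. This gives improved bounds at the origin, in three cases according to the sign of $p-2^*+1$.
3. These bounds control a boundary term in a Pucci–Serrin identity.

### What is new

The contribution of this note is the proof in Section 2. We divide the energy of the radial equation by its effective potential. The quotient is monotone, and its sign at each end of $(0,\infty)$ follows directly from the definition of $X$. The first two stages above are then unnecessary, and the third becomes a single differentiation.

The proof quotes no result, not even the radial lemma or Hardy's inequality. It treats all $N$ and $p$ at once, including the endpoint $p=2_\alpha^*$, and it uses neither $u>0$ nor $p>2_\alpha$. Section 3 gives two by-products, which are not needed for Theorem 1.

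Two ingredients are classical. The substitution $w=r^mu$, followed by an energy computation, is familiar from the uniqueness theory of radial solutions; see Kwong and Li [5] and Shioji and Watanabe [7]. Dividing an energy by the coefficient of the linear term is the device behind the Sonin–Pólya theorem for linear equations [9, §7.31].

## 2. Proof of Theorem 1

Write $u=u(r)$ with $r=|x|$, and set

$$
m=\frac{2N-2-\alpha}{4},\qquad \kappa=m(N-2-m),\qquad \sigma=\alpha-m(p-2)=m(2_\alpha^*-p).
$$

The hypotheses give $\frac{N-2}{2}<m<\frac{N-1}{2}\le N-2$, so $\kappa>0$. They also give $\sigma\ge0$.

Let $w=r^mu$. Then

$$
r^m\Delta u=w''+\frac{N-1-2m}{r}\,w'-\frac{\kappa}{r^2}\,w,\qquad N-1-2m=\frac\alpha2 .
$$

Multiplying (1) by $r^{m+\alpha}$ therefore gives

$$
r^\alpha w''+\frac\alpha2\,r^{\alpha-1}w'+r^\sigma|w|^{p-2}w=Qw,\qquad Q=A+\kappa r^{\alpha-2}. \tag{2}
$$

Note that $Q>A$ and $Q'<0$. Define

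$$
K=r^\alpha (w')^2+\frac2p\,r^\sigma|w|^p\ge0,\qquad\qquad S=\frac KQ-w^2 .
$$

**Step 1: $S$ is nondecreasing.** Multiplying (2) by $2w'$ gives $K'=Q\,(w^2)'+\frac{2\sigma}{p}r^{\sigma-1}|w|^p$. Hence

$$
S'=-\frac{Q'}{Q^2}\,K+\frac{2\sigma}{pQ}\,r^{\sigma-1}|w|^p, \tag{3}
$$

and both terms on the right are nonnegative.

**Step 2: $S\ge0$.** Suppose that $S(r_0)=-c^2$ with $c>0$. For $r\le r_0$ we have $w^2\ge -S\ge c^2$. Thus, for small $r$,

$$
|u|\ge c\,r^{-m}\ge c\,r^{-(N-2)/2}.
$$

So $|u|^{2^*}\ge c^{2^*}|x|^{-N}$ near the origin, which contradicts $u\in L^{2^*}$.

**Step 3: $S\le0$.** Suppose that $S(r_0)=c>0$. For $r\ge r_0$ we have $K\ge QS\ge Ac$. Since $\sigma+mp=2m+\alpha$,

$$
K=r^{2m+\alpha}\,e,\qquad\text{where}\quad e=\Big(u'+\frac{mu}{r}\Big)^2+\frac2p|u|^p . \tag{4}
$$

As $2m+\alpha=N-1+\frac\alpha2<N$, we get $e\ge Ac\,|x|^{-N}$ for large $|x|$. But for $|x|\ge1$,

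$$
e\le 2|\nabla u|^2+2m^2|x|^{-\alpha}u^2+|u|^p,
$$

and the right side is integrable because $u\in X$. This is a contradiction.

Therefore $S\equiv0$. Since $Q'<0$, identity (3) forces $K\equiv0$, and so $u\equiv0$. ∎

**Remark (why we divide by $Q$).** The undivided energy $K-Qw^2$ is also nondecreasing. For $p=2_\alpha^*$ it is twice the boundary expression in the identity used in [1]. Near the origin, however, its negative term has size $r^{N-3+\alpha/2}u^2$, while the radial lemma only bounds the smaller quantity $r^{N-2}u^2$. The Bessel function analysis in [1] serves to close this gap. After division by $Q$, the negative term has size $w^2=r^{N-1-\alpha/2}u^2$. This is at most $r^{N-2}u^2$ for $r\le1$, so there is no gap to close.

## 3. Two by-products

### 3.1. Positive solutions need no condition at infinity

**Theorem 2.** *Let $0<\alpha<2$ and $2<p\le2_\alpha^*$. Then (1) has no positive radial solution with $\int_{|x|<1}u^{2^*}dx<\infty$.*

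*Proof.* Let $u$ be such a solution. Steps 1 and 2 apply unchanged, so $S\ge0$. Also $S'>0$ by (3), because $K>0$. Hence $QS\ge c:=A\,S(1)>0$ for $r\ge1$.

Let $s=r^{1-\alpha/2}/(1-\alpha/2)$, which ranges over $(0,\infty)$, and let a dot denote $d/ds=r^{\alpha/2}\,d/dr$. Then (2) reads $\ddot w+r^\sigma w^{p-1}=Qw$, and $K=\dot w^2+\frac2pr^\sigma w^p$. So $z=\dot w/w$ satisfies

$$
\dot z=Q-r^\sigma w^{p-2}-z^2=-\frac{QS}{w^2}-\Big(1-\frac2p\Big)r^\sigma w^{p-2}.
$$

Considering $w\le1$ and $w\ge1$ separately, the last expression gives $\dot z\le-\min\{c,\,1-2/p\}$ for $r\ge1$. Thus $z\to-\infty$ as $s\to\infty$. The middle expression then gives $\dot z\le Q(1)-z^2\le -z^2/2$ for large $s$. This means $\frac{d}{ds}(1/z)\ge\frac12$, which contradicts $1/z\to0$. ∎

### 3.2. The whole radial nonexistence region

The same function $S$ also recovers, for radial solutions of any sign, the other nonexistence results of [2, 3, 4, 10].

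**Theorem 3.** *Let $\alpha>0$, $p>2$ and $(\alpha,p)\ne(2,2^*)$. Every radial solution $u\in X$ of (1) vanishes in each of the following cases:*

- *(a) $\alpha<2$ and $p\le2_\alpha^*$;*
- *(b) $2<\alpha<2N-2$ and $p\ge2_\alpha^*$;*
- *(c) $\alpha\ge2$ and $p\le2^*$;*
- *(d) $\alpha\le2$ and $p\ge2^*$.*

For every other pair $(\alpha,p)$, a positive radial solution exists [8, 10].

*Proof.* Take $\gamma=\alpha$ in cases (a) and (b), and $\gamma=2$ in cases (c) and (d). Note that $2^*_2=2^*$. Redefine

$$
m=\frac{2N-2-\gamma}{4}\in(0,N-2),\qquad \kappa=m(N-2-m)>0,\qquad \sigma=\gamma-m(p-2)=m(2_\gamma^*-p),
$$

and put

$$
w=r^mu,\qquad V=Ar^{-\alpha}+\kappa r^{-2},\qquad Q=r^\gamma V,\qquad K=r^\gamma(w')^2+\frac2p\,r^\sigma|w|^p .
$$

Multiplying (1) by $r^{m+\gamma}$ gives

$$
r^\gamma w''+\frac\gamma2\,r^{\gamma-1}w'+r^\sigma|w|^{p-2}w=Qw,
$$

so $S=K/Q-w^2$ again satisfies (3).

The quantities $-Q'$ and $\sigma$ are both nonnegative in cases (a) and (c), and both nonpositive in cases (b) and (d). They never vanish together, because $(\alpha,p)\neq(2,2^*)$. Hence $S$ is monotone, and $S'\ne0$ wherever $u\ne0$.

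With $e$ defined as in (4), we have $S=r^{2m}V^{-1}(e-Vu^2)$. The number $N-2m=1+\gamma/2$ lies in the closed interval with endpoints $\alpha$ and $2$. So $r^{2m-N}\le CV$ on $(0,\infty)$ for some constant $C$, and

$$
\int_0^\infty|S|\,\frac{dr}{r}\le C\int_0^\infty(e+Vu^2)\,r^{N-1}dr .
$$

The right side is finite by $u\in X$ and Hardy's inequality,

$$
\int_{\mathbb R^N}\frac{u^2}{|x|^2}\,dx\le\frac{4}{(N-2)^2}\int_{\mathbb R^N}|\nabla u|^2dx\qquad(u\in D^{1,2}).
$$

A monotone function on $(0,\infty)$ that is integrable against $dr/r$ is identically zero. Thus $S'\equiv0$, and so $u\equiv0$. ∎
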